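\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\begin{document}

\title{Optimal Contracts for Wald's Problem\\ with Unverifiable Evidence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
How should one pay an expert for running a sequential test that nobody else can see? We solve this problem for Brownian evidence when (i) the expert's effort and observations are private, (ii) his pay may depend on the true state but cannot be negative, and (iii) the principal may use any finite protocol of reports, deadlines and lotteries. We prove that (i) the optimal payoff is approached by contracts that combine one fixed tariff with random dismissal, (ii) this payoff is given by a biconcave envelope of the surplus, and (iii) whenever the best static scoring rule induces any testing, a contract with two reports does strictly better.
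\end{abstract}

\section{Introduction}

In 2011, Hewlett-Packard paid about eleven billion dollars for the software company Autonomy. A year later it wrote off most of that sum. One of the points disputed in the ensuing litigation was how carefully Autonomy had been examined before the purchase.

A buyer who commissions such an examination finds out in the end whether the target was sound. She does not see how long her adviser searched or what he found, and she can rarely fine him for honest mistakes. She can, however, request progress reports, set deadlines, and take him off the case. How should she use these instruments?

The natural model is the sequential test of \cite{Wald}, run in private by an expert with limited liability. Optimal dynamic contracts are known when information comes from a single discovery. \cite{GM} derive them when the discovery is conclusive. \cite{LL} allow inconclusive signals, but learning ends with the first arrival. Taking the reward to be a prize of fixed value, they ask whether one summary report does as well as unrestricted communication, and find that the answer depends on the signal. In a related model, \cite{Li} solves the case of conclusive findings and explains why combinations of shirking and concealment obstruct a general solution when findings are inconclusive.

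When evidence accumulates gradually, as in Wald's problem, solutions are available for restricted classes of contracts. \cite{STV} and \cite{WZ} solve the problem with a single report, and \cite{BCC} compare two classes of contracts in a Brownian model.\footnote{In \cite{HO} and \cite{McC}, Brownian evidence is public and the instrument is an approval decision. \cite{BS} study dynamic contracts in which the dynamics run across different agents.} To our knowledge, the unrestricted problem has remained open. The obstacle is that an expert who has shirked or lied holds a belief that the principal does not know. A recursive formulation must seemingly keep track of his continuation value at every such belief.

We solve the Brownian problem. Our solution has parallels with two ideas that \cite{PS} use to study liability when evidence is verifiable. The first, which motivates our question, is a taxation principle: a mechanism based on reports can be replaced by one tariff on the final evidence. The second is to split continuation payoffs according to the true state and derive a single-crossing property from this decomposition. Their arguments rely on the regulator's seeing the evidence, so the analogous results need new proofs here.

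Our first main result is that a taxation principle survives the loss of verifiability, provided that lotteries are added to the tariff. The expert holds an account that lists his pay in each state. When he revises his report, the account changes according to a tariff that depends only on his cost of sampling. From time to time he is retained with some probability $\rho$ and his account is divided by $\rho$; otherwise he is dismissed without pay. No mechanism does better than the supremum of these {\em survival contracts}. In particular, nothing is gained by using deadlines to create time pressure, or by making pay more sensitive to reports than the tariff does.

Our second main result identifies the principal's optimal payoff. It is given by the smallest majorant of the surplus that is separately concave in the belief and in the expert's base pay. This is the kind of envelope introduced by \cite{AH}. A two-dimensional recursion computes it and yields nearly optimal contracts.

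Our third main result answers the question of \cite{LL} for Brownian evidence and monetary rewards. If the best static scoring rule induces any sampling, it is strictly suboptimal.\footnote{Random termination also appears in \cite{GT}, where it screens an agent's reports of progress on a project. Here it moves promised pay to the histories in which that pay buys the most information.} There are priors at which the expert is worth hiring under a survival contract and under no scoring rule. We also find the leading term of the principal's loss when the cost $c$ of sampling is small. It is of order $\sqrt c$, whereas the first-best loss is $O(c\log(1/c))$.

Throughout, the state is binary, the parties are risk neutral and do not discount, and there is no ceiling on pay. We characterize the supremum over finite protocols and do not claim that a finite protocol attains it.

\section{Model}

A principal must choose one of finitely many actions. Her payoff depends on a state $y\in\{0,1\}$, and $p=\Pr(y=1)\in(0,1)$ is the common prior. Her maximal expected payoff at belief $q$ is $v(q)$, a convex and piecewise linear function. She can hire an expert, whose outside option is zero.

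Events unfold in the following order:
\begin{itemize}
\item[] 1. The principal commits to a {\em mechanism}: dates $0=t_0<\dots<t_K=T$, message spaces, a rule for her replies, and a payment rule $w$.
\item[] 2. At each date the expert sends a message. The principal's reply is drawn from a distribution that depends on the transcript so far.
\item[] 3. In each {\em round} between two dates, the expert samples from the start of the round until a stopping time of his choice.
\item[] 4. After date $T$ the principal chooses her action.
\item[] 5. The state is revealed and the expert receives $w(m,y)\ge0$, where $m$ is the transcript.
\end{itemize}
Message spaces are standard Borel, all rules are Borel, and $w$ is bounded, with a bound that may depend on the mechanism. Rounds may be arbitrarily numerous, short or long. Thus the principal can request reports at any frequency and impose deadlines that depend on past reports.\footnote{Secret randomization is also covered: replace it by the conditional distribution of replies, and the conditional expectation of pay, given the transcript.}

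{\bf Information structure:} While he samples, the expert observes a Brownian motion with drift $y-\frac12$ and unit variance. Any other signal-to-noise ratio reduces to this one by a change of time unit. He may also randomize, using a private seed drawn at time 0. Let $\F_t$ be his information at time $t$, including any messages exchanged at $t$, and let $\tau_t$ be the time he has spent sampling by then. We write $P^y$ for probabilities conditional on the state and $P=pP^1+(1-p)P^0$. Martingales are under $P$ unless stated otherwise.

The log-odds $z_t=\log(q_t/(1-q_t))$ of his belief $q_t$ move one for one with the signal. Hence $q$ is a continuous martingale with $d\langle q\rangle=q^2(1-q)^2d\tau$. The principal observes neither $q$ nor $\tau$.

{\bf Payoffs:} The expert receives $w-c\tau_T$, where $c>0$. The principal receives the payoff of her action minus $w$. We denote by $\Pi^*$ the supremum of her expected payoff over all mechanisms and all best responses of the expert.

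For a vector $Y=(Y^1,Y^0)$ of state-contingent amounts, we write $Y[q]=qY^1+(1-q)Y^0$.

\section{Preliminary Analysis: A Single Report}

{\bf The Tariff:} Let $z=\log(q/(1-q))$ and $\varphi(q)=2c(2q-1)z\ge0$. Since $\varphi''=2c/(q^2(1-q)^2)$, every sampling strategy with finite expected duration costs
\begin{equation}\label{cost}
E[\varphi(\text{final belief})]-\varphi(p),
\end{equation}
as observed by \cite{MS}. The {\em tariff} $s=(s^1,s^0)$ collects the tangents of $\varphi$:
\[
s^1(q)=\varphi+(1-q)\varphi'=2c(1+z-e^{-z}),\qquad s^0(q)=\varphi-q\varphi'=2c(1-z-e^{z}).
\]
The function $s^1$ is strictly increasing, $s^0$ is strictly decreasing, and both map $(0,1)$ onto $\R$. By convexity, $s(r)[q]\le\varphi(q)$, with equality only if $r=q$. By It\^o's formula, $s^y(q_t)-c\tau_t$ is a $P^y$-martingale.

{\bf First Best:} Let $S=v-\varphi$. A principal who could sample by herself would maximize the expectation of $S$ at the final belief. Sampling is useless at extreme beliefs: there are $0<\underline q<\bar q<1$ such that
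\begin{equation}\label{tangent}
\text{$S$ lies below its tangent at any $q\notin(\underline q,\bar q)$.}
\end{equation}
To see this, let $v$ coincide with an affine function $v_0$ on $[0,\epsilon]$. For $q<\epsilon$, the tangent exceeds $S$ at $x$ by $(\varphi(x)-s(q)[x])-(v(x)-v_0(x))$. The second term is bounded and vanishes for $x\le\epsilon$. The first is nonnegative and tends to infinity as $q\to0$, uniformly over $x\ge\epsilon$. The case $q\to1$ is symmetric.

{\bf Scoring Rules:} A scoring rule is a compact menu of payment vectors in $\R^2_+$, from which the expert picks one after sampling for as long as he likes. Let $S_{l,h}$ denote the affine function that agrees with $S$ at $l$ and $h$, with $S_{p,p}(p)=S(p)$. In view of~\eqref{cost}, the next result is the static solution of \cite{STV} and \cite{WZ}. We include its short proof.

\begin{proposition}\label{static}
The principal's maximal payoff from a scoring rule is
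\begin{equation}\label{Pis}
\Pi^s=\max_{0<l\le p\le h<1}\ \big\{S_{l,h}(p)+p\,s^1(l)+(1-p)\,s^0(h)\big\}.
\end{equation}
\end{proposition}
\begin{proof}
The maximum exists because $s^1(l)\to-\infty$ as $l\to0$ and $s^0(h)\to-\infty$ as $h\to1$. Given a menu, let $V(q)$ be the expected pay from its best item at belief $q$. By~\eqref{cost}, the expert concavifies $V-\varphi$. So there is a vector $Y$ such that $V(q)\le Y[q]+\varphi(q)$ for all $q$, with equality at his final belief $x$. The item chosen at $x$ is then tangent to $Y[\cdot]+\varphi$, and equals $Y+s(x)$.

The principal therefore gets at most $E[S(x)]-Y[p]$. Limited liability confines $x$ to the interval $[l,h]$ defined by $Y=(-s^1(l),-s^0(h))$. Concavifying $S$ on this interval shows that her payoff is at most $\Pi^s$. The menu $\{Y+s(l),Y+s(h)\}$, with $(l,h)$ a maximizer in~\eqref{Pis}, attains this bound.
\end{proof}

Intuitively, the two coordinates of $Y$ are budgets. Pay in state 1 buys the right to let the belief fall to $l$, and pay in state 0 buys the right to let it rise to $h$.

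\section{Incentive Compatibility}

We first describe mechanisms in which incentives are easy to check. Let
\[
D=\{(q,Y)\in(0,1)\times\R^2:\ Y+s(q)\ge0\}.
\]
\begin{definition}
A {\em tariff contract} is a mechanism that keeps track of a report $r$ and a base $Y$. The pair $(r,Y)$ starts at some $(p,Y_0)$ and always stays in $D$. At each date after the first, the expert revises $r$ within an interval announced at the previous date. At every date, the principal then replaces $Y$ by the outcome of a lottery with mean $Y$. The expert is paid the final value of his {\em account} $Y+s(r)$ in the realized state.
\end{definition}
The principal {\em closes} the contract by freezing $r$ and $Y$.
\begin{definition}
A {\em survival contract} is a tariff contract in which each lottery has the following form, for some $\rho\in(0,1]$. With probability $\rho$ the account is divided by $\rho$. Otherwise it is set to zero and the contract is closed.
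\end{definition}

\begin{lemma}\label{IC}
In a tariff contract, any strategy whose final report equals $q_T$ is a best response, and it gives the principal $E[S(q_T)]-Y_0[p]$.
\end{lemma}
\begin{proof}
The lotteries are fair in each state. So the base contributes $Y_0[p]$ to expected pay, whatever the expert does. The tariff contributes at most $E[\varphi(q_T)]$, with equality if the final report is $q_T$. By~\eqref{cost}, his payoff is at most $Y_0[p]+\varphi(p)$, and every such strategy attains this bound. The principal then learns $q_T$, earns $E[v(q_T)]$, and pays $Y_0[p]+E[\varphi(q_T)]$.
\end{proof}

Now fix an arbitrary mechanism and a best response. Define the expert's continuation payoff in each state, and his {\em implicit base}, by
\[
W^y_t=E^y\big[w(m,y)-c(\tau_T-\tau_t)\mid\F_t\big],\qquad Y_t=W_t-s(q_t).
\]
His expected payoff is $E[W_0[p]]=E[Y_0[p]]+\varphi(p)$. By~\eqref{cost}, and because the principal knows no more than he does, her payoff is at most
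\begin{equation}\label{account}
E[S(q_T)]-E[Y_0[p]].
\end{equation}
The next result gives all the restrictions on $Y$ that we need.

\begin{proposition}\label{nec}
For any mechanism and best response:
\begin{itemize}
\item[(i)] $q_tY^1_t$ and $(1-q_t)Y^0_t$ are martingales;
\item[(ii)] $Y^1_t$ and $Y^0_t$ are supermartingales;
\item[(iii)] $(q_t,Y_t)\in D$ for all $t$, almost surely.
\end{itemize}
\end{proposition}
\begin{proof}
The process $W$ is bounded, and $\sup_{t\le T}|s(q_t)|$ is integrable under $P$, $P^0$ and $P^1$. So it suffices to establish the local versions of (i) and (ii). Both $W^y-c\tau$ and $s^y(q)-c\tau$ are $P^y$-martingales, hence so is $Y^y$. The densities of $P^1$ and $P^0$ with respect to $P$ are $q_t/p$ and $(1-q_t)/(1-p)$, which gives (i).

At a date, the only news is the principal's reply, whose distribution does not depend on the state. So $q$ does not jump, and the jump of $Y^y$ has conditional mean zero under $P$ as well as under $P^y$. To prove (ii), we may therefore work within one round, where the filtration is Brownian and $W$ is continuous.

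Let $N_t=W_t[q_t]$ and $\sigma=W^1-W^0$. Then $N-c\tau$ is a martingale. By martingale representation, $d\sigma=\kappa\,dq+dF$, where $\kappa$ is predictable and $F$ is continuous with finite variation.

{\bf Step 1: Invented evidence.} Almost surely, for all $u\le t$ in the round,
\begin{equation}\label{fake}
N_t-N_u\le\sigma_t(q_t-q_u).
\end{equation}
This inequality says that $W_t[q_u]\le W_u[q_u]$. Suppose that it fails with positive probability for some fixed $u<t$. At any time-$u$ history from which failure has positive conditional probability, let the expert deviate as follows. He draws a fictitious sample path on $[u,t]$ from its conditional distribution given $\F_u$ and given failure. He then follows his original strategy as if he had observed this path, using real observations for all later increments.

No message is due in the meantime. In each state, the later increments are independent of the past. So his continuation payoff in state $y$ is $W^y_t$, evaluated at the fictitious history. His true belief is still $q_u$, so he obtains $W_t[q_u]>W_u[q_u]$, a contradiction. Thus~\eqref{fake} holds for all rational $u,t$, and by continuity for all $u,t$.

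{\bf Step 2: $dN=c\,d\tau+\sigma\,dq$.} Summing~\eqref{fake} over finer and finer partitions shows that $N-\int\sigma\,dq-\langle\sigma,q\rangle$ is nonincreasing. Hence the continuous local martingale $N-c\tau-\int\sigma\,dq$ has finite variation, and is constant.

{\bf Step 3: $d\langle\sigma,q\rangle\ge2c\,d\tau$.} By localization, assume that $E\int\kappa^2d\langle q\rangle<\infty$. Fix $\epsilon>0$ and a bounded simple predictable process $\bar\kappa$ with $E\int(\kappa-\bar\kappa)^2d\langle q\rangle\le\epsilon^2$. Fix $u<t$ and a partition $(u_i)$ of $[u,t]$ that contains the jump times of $\bar\kappa$ in this interval. Let $\bar\kappa_i$ be the value of $\bar\kappa$ on $(u_i,u_{i+1}]$, let $\Delta_i$ denote increments over this interval, and let
\[
e_i=\sup_{a\in[u_i,u_{i+1}]}\big|\sigma_a-\sigma_{u_i}-\bar\kappa_i(q_a-q_{u_i})\big|.
\]
For $0\le j<J$, let $a_j$ be the first time in $[u_i,u_{i+1}]$ at which $q$ equals $q_{u_i}+(j/J)\Delta_iq$, and let $a_J=u_{i+1}$. These times are ordered. They need not be stopping times, but~\eqref{fake} holds path by path. Chaining it along them gives\footnote{Chaining incentive constraints in this way is familiar from \cite{Rochet}.}
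\[
\Delta_iN\le\sum_{j=1}^J\sigma_{a_j}\frac{\Delta_iq}{J}\le\sigma_{u_i}\Delta_iq+\frac{J+1}{2J}\,\bar\kappa_i(\Delta_iq)^2+e_i|\Delta_iq|.
\]
Let $J\to\infty$, sum over $i$, and let the mesh vanish. The contribution of $F$ to $\sum_ie_i|\Delta_iq|$ tends to zero. The contribution of $\int(\kappa-\bar\kappa)\,dq$ has expectation at most $2\epsilon$, by the Cauchy--Schwarz and Doob inequalities and because $E\sum_i(\Delta_iq)^2\le1$. Step 2 and Fatou's lemma now yield
\[
E\Big[\Big(c(\tau_t-\tau_u)-\tfrac12\int_u^t\bar\kappa\,d\langle q\rangle\Big)^+\Big]\le2\epsilon.
\]
Letting $\epsilon\to0$ gives $2c(\tau_t-\tau_u)\le\int_u^t\kappa\,d\langle q\rangle$, as claimed.

{\bf Step 4: Conclusion.} Since $W^1=N+(1-q)\sigma$, Step 2 gives $d\langle W^1,q\rangle=(1-q)\,d\langle\sigma,q\rangle$. Also, $d\langle s^1(q),q\rangle=(1-q)\,2c\,d\tau$. Step 3 then implies that $\langle Y^1,q\rangle$ is nondecreasing. Because $qY^1$ is a martingale, the drift of $Y^1$ is $-d\langle Y^1,q\rangle/q\le0$. This proves (ii) for $Y^1$.

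By (i) and (ii), $(1-q)Y^1$ is a supermartingale, so $Y^1$ is a $P^0$-supermartingale. So is $s^1(q)$, whose drift under $P^0$ is $-c(1+2e^{-z})\,d\tau$. Hence $W^1$ is a $P^0$-supermartingale. Its terminal value is $w(m,1)\ge0$, so $W^1\ge0$ throughout. Exchanging the two states gives the corresponding claims for $Y^0$ and $W^0$.
\end{proof}

Proposition~\ref{nec} says that pay must respond to evidence at least as strongly as the tariff does. It may respond more strongly. In that case the base tilts toward state 1 when the belief rises, and toward state 0 when it falls. The next section shows that such tilting does not help the principal.

\section{Taxation Principle with Unverifiable Evidence}

We begin with survival contracts on a grid. Enlarge $(\underline q,\bar q)$ if necessary so that it contains $p$, and let $I=[\underline q/2,(1+\bar q)/2]$. For small $\delta>0$, take a grid $x_0<\dots<x_n$ in $I$ with constant spacing $\delta$ that contains $p$ and satisfies $x_0\le\underline q$ and $x_n\ge\bar q$. Let
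\[
S_i=S(x_i),\qquad o_i=-s(x_i),\qquad Q_i=\{Y:Y\ge o_i\}.
\]
Thus $Y-o_i$ is the account at report $x_i$, and $Q_i$ is the set of feasible bases.

Define functions $g^k_i$ on $Q_i$ as follows. Set $g^k_i=S_i$ if $k=0$ or $i\in\{0,n\}$. For $0<i<n$, set
\begin{equation}\label{rec}
g^{k+1}_i(Y)=\max\Big\{S_i,\ \sup_{0<\rho\le1}\Big[(1-\rho)S_i+\rho\,C^k_i\Big(o_i+\frac{Y-o_i}{\rho}\Big)\Big]\Big\},
\end{equation}
where $C^k_i=\frac12(g^k_{i-1}+g^k_{i+1})$ on $Q_{i-1}\cap Q_{i+1}$ and $C^k_i=-\infty$ elsewhere. In words, the principal either closes the contract, or retains the expert with probability $\rho$ and has him sample until his belief reaches a neighboring grid point.

The functions $g^k_i$ are uniformly bounded and increase with $k$. Let $g_i$ and $C_i$ be the limits of $g^k_i$ and $C^k_i$. Then $g_i\ge S_i$, and taking $\rho=1$ shows that $g_i\ge C_i$.

\begin{lemma}\label{shape}
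Each $g_i$ is nondecreasing, concave and supermodular.
\end{lemma}
\begin{proof}
These properties pass to limits, so we prove them for $g^k_i$ by induction on $k$. Let $f(A)=g^{k+1}_i(o_i+A)-S_i$ and $H(A)=C^k_i(o_i+A)-S_i$ for $A\in\R^2_+$. The function $H$ has the three properties on its domain, which is a translate of $\R^2_+$ contained in the interior of $\R^2_+$. Thus $f$ is nondecreasing.

The function $(\rho,A)\mapsto\rho H(A/\rho)$, extended by 0 at $\rho=0$, is concave because $H$ is concave and nondecreasing. Maximizing over $\rho\in[0,1]$ shows that $f$ is concave. Finiteness of $H(A/\rho)$ bounds $\rho$ by a multiple of $\min\{A^1,A^0\}$. So $f$ tends to zero at the boundary and is continuous on $\R^2_+$. Hence
\[
f(A)=\inf_{\mu\ge0}\{f^*(\mu)+\mu\cdot A\},\qquad\text{where } f^*(\mu)=\sup_A\{f(A)-\mu\cdot A\}.
\]
Defining $H^*$ in the same way, \eqref{rec} gives $f^*=\max\{0,H^*\}$.

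The function $H(A)-\mu\cdot A$ is supermodular in $(A,-\mu)$, and partial maximization preserves supermodularity \citep{Topkis}. So $H^*$ is supermodular. It is also monotone, so its positive part $f^*$ is supermodular.

Now take $A\le B$ and any $\mu,\nu\ge0$. Let $\alpha=(\mu^1\vee\nu^1,\mu^0\wedge\nu^0)$ and $\beta=(\mu^1\wedge\nu^1,\mu^0\vee\nu^0)$. Either $\{\alpha,\beta\}=\{\mu,\nu\}$, or $\mu$ and $\nu$ are the join and meet of $\alpha$ and $\beta$. In both cases, $f^*(\alpha)+f^*(\beta)\le f^*(\mu)+f^*(\nu)$. Therefore
\begin{align*}
f(A^1,B^0)+f(B^1,A^0)&\le f^*(\alpha)+f^*(\beta)+\alpha\cdot(A^1,B^0)+\beta\cdot(B^1,A^0)\\
&\le f^*(\mu)+f^*(\nu)+\mu\cdot A+\nu\cdot B,
\end{align*}
since in each coordinate the larger price multiplies the smaller quantity. Minimizing over $\mu$ and $\nu$ shows that $f$ is supermodular.
\end{proof}

Write $Y\preceq Z$ if $Y^1\le Z^1$ and $Y^0\ge Z^0$, that is, if $Z$ is tilted more toward state 1. Note that $o_j\preceq o_i$ when $i\le j$. The next lemma is the single-crossing property on which the theorem rests.

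\begin{lemma}\label{exchange}
Let $i\le j$, $Y\in Q_i$, $Z\in Q_j$ and $0\preceq d\preceq Z-Y$. Then $Y+d$ and $Z-d$ belong to $Q_i\cap Q_j$, and
\[
g_i(Y)+g_j(Z)\le g_i(Y+d)+g_j(Z-d).
\]
\end{lemma}
\begin{proof}
Any $U$ with $Y\preceq U\preceq Z$ satisfies $U^1\ge o_i^1\ge o_j^1$ and $U^0\ge o_j^0\ge o_i^0$. This proves the first claim. For the second, we show by induction on $k+k'$ that
\begin{equation}\label{ind}
g^k_i(Y)+g^{k'}_j(Z)\le g_i(Y+d)+g_j(Z-d)
\end{equation}
for all $i,j,Y,Z,d$ as in the statement.

If $i=j$, concavity and supermodularity imply that $g_i(U+d)-g_i(U)$ is nonincreasing in $U$ for the order $\preceq$. Since $Y\preceq Z-d$ and $g^k_i,g^{k'}_i\le g_i$, \eqref{ind} follows.

Suppose that $i<j$ and fix $\epsilon>0$. For each term on the left of~\eqref{ind}, pick an $\epsilon$-optimal choice in~\eqref{rec}, counting closure as a retention probability of zero. Closure is the only choice at the ends of the grid and when no steps remain. If both probabilities are zero, the left side is at most $S_i+S_j+2\epsilon$, which suffices.

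Otherwise let $\rho>0$ be the larger probability. Suppose that it belongs to $j$; the other case is symmetric. Apply this {\em same} lottery to both accounts:
\[
\hat Y=o_i+(Y-o_i)/\rho,\qquad\hat Z=o_j+(Z-o_j)/\rho.
\]
If $\rho_i\le\rho$ was chosen at $Y$, then $\rho_i/\rho$ is available at $\hat Y$. Hence
\[
g^k_i(Y)+g^{k'}_j(Z)-2\epsilon\le(1-\rho)(S_i+S_j)+\rho\Big[g^k_i(\hat Y)+\tfrac12g^{k'-1}_{j-1}(\hat Z)+\tfrac12g^{k'-1}_{j+1}(\hat Z)\Big].
\]
The common lottery preserves the order of the two bases:
\[
\hat Z-\hat Y=\frac{Z-Y}{\rho}+\Big(\frac1\rho-1\Big)(o_i-o_j)\succeq\frac d\rho.
\]
Since $i\le j-1$, the induction hypothesis applies to the pairs $(i,j-1)$ and $(i,j+1)$ with the transfer $d/\rho$. It bounds the bracket by
\[
g_i(\hat Y+d/\rho)+C_j(\hat Z-d/\rho)\le g_i(\hat Y+d/\rho)+g_j(\hat Z-d/\rho).
\]
Finally, $Y+d=(1-\rho)o_i+\rho(\hat Y+d/\rho)$, so concavity gives
\[
(1-\rho)S_i+\rho\,g_i(\hat Y+d/\rho)\le g_i(Y+d).
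\]
The same holds for $j$ and $Z-d$. Letting $\epsilon\to0$ proves~\eqref{ind}, and letting $k,k'\to\infty$ proves the lemma.
\end{proof}

The intuition for Lemma~\ref{exchange} is that a state-1 budget is needed only when the belief falls. It is worth most where the belief is already low. Excess sensitivity to evidence does the opposite, and sends this budget to the histories in which the belief has risen.

Call a function on $D$ {\em biconcave} if it is concave in $q$ for each $Y$ and concave in $Y$ for each $q$. Let $G$ be the smallest biconcave function with $G(q,Y)\ge S(q)$. It exists because $S$ is bounded above and an infimum of biconcave functions is biconcave. Finally, if $p=x_{i}$, let $\Pi_\delta=\sup_{Y\in Q_i}\{g_i(Y)-Y[p]\}$.

\begin{theorem}\label{main}
The principal's optimal payoff over all mechanisms is
\begin{equation}\label{value}
\Pi^*=\sup_{Y:\,(p,Y)\in D}\big\{G(p,Y)-Y[p]\big\},
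\end{equation}
and it equals the supremum of her payoff over survival contracts. More precisely, the survival contracts given by~\eqref{rec} approach the payoff $\Pi_\delta$, and $0\le\Pi^*-\Pi_\delta=O(\delta)$.
\end{theorem}
\begin{proof}
Let $\Pi^G$ denote the right side of~\eqref{value}. We show that $\Pi_\delta\le\Pi^G\le\Pi^*\le\Pi_\delta+O(\delta)$.

{\bf Step 1: Implementation.} Call a {\em tree} a finite process in $D$, each step of which splits either $q$ or $Y$ by a two-point mean-preserving lottery and leaves the other unchanged. A tariff contract can mimic any tree that starts at $(p,Y)$. Splits of $Y$ are the principal's lotteries. To split $q$ into $x<x'$, she announces the interval $[x,x']$, on which the account is nonnegative because $s^1$ and $s^0$ are monotone. The expert samples until his belief reaches an endpoint or the round ends, and reports his belief. If the report is not an endpoint, the contract is closed.

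By Lemma~\ref{IC}, this behavior is a best response. As the rounds lengthen, the principal's payoff converges to the tree's expected terminal value of $S$, minus $Y[p]$. The supremum of this expected value over trees is a biconcave function of the starting point and is at least $S$. So it is at least $G$, and $\Pi^G\le\Pi^*$.

The recursion~\eqref{rec} describes trees whose lotteries have the survival form, so survival contracts approach $\Pi_\delta$. Induction on $k$ gives $g^k_i\le G(x_i,\cdot)$, and hence $\Pi_\delta\le\Pi^G$.

{\bf Step 2: Passing to the grid.} Fix any mechanism and best response. Extend $(q,Y)$ beyond $T$ by letting $q$ diffuse as if sampling continued, with $Y$ held constant. Parts (i) and (ii) of Proposition~\ref{nec} remain valid. Let $\theta_0=0$, and let $\theta_{r+1}$ be the first time after $\theta_r$ at which $q$ has moved by $\delta$. Let $M$ be the first $r$ such that $\theta_r\ge T$ or $q_{\theta_r}\in\{x_0,x_n\}$. It is finite almost surely, and $(q,Y)$ is bounded up to $\theta_M$.

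Let $\eta=O(\delta)$ bound the change in $S$, $s^1$ and $s^0$ between points of $I$ at distance at most $2\delta$. Let $\tilde Y=Y+(\eta,\eta)$. If $\theta_M\ge T$, then $|q_{\theta_M}-q_T|\le2\delta$. Together with Proposition~\ref{nec}(iii), this gives $(q_{\theta_r},\tilde Y_{\theta_r})\in D$ for all $r\le M$. If $\theta_M<T$, then~\eqref{tangent} gives $E[S(q_T)\mid\F_{\theta_M}]\le S(q_{\theta_M})$. Combining the two cases,
\begin{equation}\label{round}
E[S(q_T)]\le E[S(q_{\theta_M})]+\eta.
\end{equation}

{\bf Step 3: A supermartingale.} Condition on $\F_{\theta_r}$, with $r<M$. Write $x_i=q_{\theta_r}$ and $U=\tilde Y_{\theta_r}$. The belief next reaches $x_{i+1}$ or $x_{i-1}$, each with probability $\frac12$. Let $U_+\in Q_{i+1}$ and $U_-\in Q_{i-1}$ be the conditional means of $\tilde Y_{\theta_{r+1}}$ in these two events, and let $\bar U=\frac12(U_++U_-)$. Proposition~\ref{nec}(ii) gives $\bar U\le U$. Proposition~\ref{nec}(i) gives
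\[
\delta(U_+^1-U_-^1)=2x_i(U^1-\bar U^1)\ge0,\qquad\delta(U_-^0-U_+^0)=2(1-x_i)(U^0-\bar U^0)\ge0.
\]
Thus $U_-\preceq U_+$. Lemma~\ref{exchange}, applied with $d=\frac12(U_+-U_-)$, yields
\[
\tfrac12g_{i-1}(U_-)+\tfrac12g_{i+1}(U_+)\le C_i(\bar U)\le g_i(\bar U)\le g_i(U).
\]
Write $g(x_i,Y)$ for $g_i(Y)$. By Jensen's inequality, $g(q_{\theta_r},\tilde Y_{\theta_r})$, stopped at $M$, is a bounded supermartingale. Therefore $E[S(q_{\theta_M})]\le E[g(p,\tilde Y_0)]$. By~\eqref{account} and~\eqref{round}, the principal's payoff is at most
\[
E\big[g(p,\tilde Y_0)-\tilde Y_0[p]\big]+2\eta\le\Pi_\delta+2\eta.
\]
Letting $\delta\to0$ completes the proof.
\end{proof}

Theorem~\ref{main} reduces the principal's state variable to the reported belief and two numbers. The tariff is the same for every decision problem. The function $v$ matters only for the initial account, the retention probabilities, and the decision to close.

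\section{Reducing Rents}

A scoring rule concavifies $S$ in the belief alone. The next result shows that the second direction of concavity always has value.

\begin{theorem}\label{strict}
Suppose that the maximum in~\eqref{Pis} is attained at some $l<p<h$, as is the case whenever $\Pi^s>v(p)$. Then a survival contract with two reports and one lottery gives the principal strictly more than $\Pi^s$.
\end{theorem}
\begin{proof}
If $p\in\{l,h\}$, the objective in~\eqref{Pis} is at most $S(p)+\varphi(p)=v(p)$. This justifies the clause about $\Pi^s>v(p)$.

Let $\lambda(l,h)$ be the slope of $S_{l,h}$. The objective puts positive weight on $S(l)$ and $S(h)$, and all kinks of $S$ are convex. So $S$ is differentiable at the maximizers $l$ and $h$. The first-order condition for $h$ is
\[
(p-l)\frac{\partial\lambda}{\partial h}=-(1-p)\frac{ds^0}{dq}(h)>0.
\]
Hence there is $h'>h$ with $\lambda(l,h')>\lambda(l,h)$. Fix $\rho$ such that
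\[
0<\rho<\frac{s^0(l)-s^0(h)}{s^0(l)-s^0(h')}<1.
\]
Start from the static base $Y=(-s^1(l),-s^0(h))$ and announce the interval $[x,h]$, where $x\in(l,p)$ is close to $l$. If the expert reports $h$, close the contract. If he reports $x$, retain him with probability $\rho$. His account then becomes
\[
\frac1\rho\big(s^1(x)-s^1(l),\ s^0(x)-s^0(h)\big).
\]
Define $l'$ by $s^1(x)-s^1(l')=(s^1(x)-s^1(l))/\rho$, so that $\rho(x-l')=(x-l)+o(x-l)$. For $x$ close to $l$, our choice of $\rho$ ensures that this account supports the interval $[l',h']$. Announce this interval for the second round.

With long rounds, the expected terminal value of $S$ following the report $x$ approaches
\[
(1-\rho)S(x)+\rho S_{l',h'}(x)=S(x)+(x-l)\big(\lambda(l,h')-S'(l)\big)+o(x-l).
\]
Under the scoring rule, the corresponding value is
\[
S_{l,h}(x)=S(x)+(x-l)\big(\lambda(l,h)-S'(l)\big)+o(x-l).
\]
The first is strictly larger when $x$ is close to $l$. The two contracts have the same initial base and coincide unless the belief reaches $x$, which happens with positive probability. Lemma~\ref{IC} completes the proof.
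\end{proof}

Intuitively, an expert whose belief is near $l$ is about to collect a large bonus in state 0, and under the scoring rule this promise buys almost no further information. The lottery concentrates the bonus on an expert who keeps working, and so pays for a higher upper threshold. It wastes none of the scarce state-1 budget, which is concentrated in the same proportion.

The gain can decide whether the expert is hired at all.

\begin{corollary}
Suppose that the principal has two actions and that $\Pi^s>v(p)$ for some prior $p$. Then there is a prior at which $\Pi^*>\Pi^s=v(p)$.
\end{corollary}
\begin{proof}
Let $p^*$ be the kink of $v$. The value $\Pi^s$ is continuous in $p$, so the set $O$ of priors with $\Pi^s>v(p)$ is open. By~\eqref{tangent}, it is bounded away from 0 and 1. It therefore has a boundary point $\hat p\ne p^*$ in $(0,1)$, at which $\Pi^s=v(\hat p)$.

For priors in $O$, every maximizer of~\eqref{Pis} satisfies $l<p^*<h$, since otherwise $v$ is affine on $[l,h]$ and the objective is at most $v(p)$. Taking limits gives a maximizer at $\hat p$ with $l\le p^*\le h$, and hence $l<h$. If $\hat p\in\{l,h\}$, the objective would be strictly below $v(\hat p)$, contradicting maximality. So $l<\hat p<h$, and Theorem~\ref{strict} applies.
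\end{proof}

When sampling is cheap, on the other hand, the gain is of lower order than the loss caused by private information, and this loss has a closed form.

\begin{proposition}\label{sqrt}
Let $v(q)=-\min\{L_1q,L_0(1-q)\}$ with $L_0,L_1>0$. As $c\to0$, both $-\Pi^*$ and $-\Pi^s$ equal
\[
2\sqrt{2c\,p(1-p)}\,\big(\sqrt{L_0}+\sqrt{L_1}\big)+O(c\log(1/c)).
\]
\end{proposition}
\begin{proof}
Let $\Lambda$ denote the leading term. Consider any mechanism and best response, and let $\Pi$ be the principal's payoff. As shown in the proof of Proposition~\ref{nec}, $Y^1$ is a $P^0$-supermartingale. Since $Y^1_T\ge-s^1(q_T)$ and $E^0[z_T]\le z_0$,
\[
E[Y^1_0]\ge2c\,E^0[e^{-z_T}]-O(c),\qquad\text{and symmetrically}\qquad E[Y^0_0]\ge2c\,E^1[e^{z_T}]-O(c).
\]
Here and below, the constants do not depend on the mechanism. Let $B$ be the event $\{L_1q_T\le L_0(1-q_T)\}$. Then
\begin{align*}
-E[v(q_T)]&=(1-p)L_1E^0[e^{z_T};B]+pL_0E^1[e^{-z_T};B^c]\\
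&=pL_1P^1(B)+(1-p)L_0P^0(B^c).
\end{align*}
Combine the first line with~\eqref{account}, $\varphi\ge0$, and the inequality $ae^z+be^{-z}\ge2\sqrt{ab}$. This gives
\[
-\Pi\ge2\sqrt{2c\,p(1-p)}\,\big(\sqrt{L_1}\,P^0(B)+\sqrt{L_0}\,P^1(B^c)\big)-O(c).
\]
Because pay is nonnegative, the second line bounds $P^0(B^c)$ and $P^1(B)$ by a constant multiple of $-\Pi$. Hence $-\Pi\,(1+O(\sqrt c))\ge\Lambda-O(c)$, and so $-\Pi^*\ge\Lambda-O(c)$.

For the converse, use in~\eqref{Pis} the thresholds whose log-odds $z_l$ and $z_h$ satisfy
\[
e^{2z_l}=\frac{2cp}{(1-p)L_1},\qquad e^{-2z_h}=\frac{2c(1-p)}{pL_0}.
\]
The expected loss from errors is at most $(1-p)L_1e^{z_l}+pL_0e^{-z_h}=\Lambda/2$. Expected pay is
\[
2cp\,e^{-z_l}+2c(1-p)e^{z_h}+O(c\log(1/c))=\Lambda/2+O(c\log(1/c)).
\]
Since $\Pi^s\le\Pi^*$, the result follows.
\end{proof}

A principal who sampled by herself, with log-odds thresholds $\pm\log(1/c)$, would lose only $O(c\log(1/c))$. Proposition~\ref{sqrt} shows that no protocol of reports, deadlines and lotteries brings her close to that benchmark.

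\begin{thebibliography}{}

\bibitem[Aumann and Hart, 1986]{AH}
Aumann, R.~J. and Hart, S. (1986).
\newblock Bi-Convexity and Bi-Martingales.
\newblock {\em Israel Journal of Mathematics}, 54(2):159--180.

\bibitem[Balmaceda et~al., 2025]{BCC}
Balmaceda, F., Caldentey, R., and Cufr\'e, M. (2025).
\newblock Simple Contracts for Due Diligence and Execution.
\newblock Working paper.

\bibitem[Bloedel and Segal, 2024]{BS}
Bloedel, A. and Segal, I. (2024).
\newblock The Proper (Scoring Rule) Approach to Incentivizing Information Acquisition.
\newblock Working paper.

\bibitem[Gerardi and Maestri, 2012]{GM}
Gerardi, D. and Maestri, L. (2012).
\newblock A Principal--Agent Model of Sequential Testing.
\newblock {\em Theoretical Economics}, 7(3):425--463.

\bibitem[Green and Taylor, 2016]{GT}
Green, B. and Taylor, C.~R. (2016).
\newblock Breakthroughs, Deadlines, and Self-Reported Progress: Contracting for Multistage Projects.
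\newblock {\em American Economic Review}, 106(12):3660--3699.

\bibitem[Henry and Ottaviani, 2019]{HO}
Henry, E. and Ottaviani, M. (2019).
\newblock Research and the Approval Process.
\newblock {\em American Economic Review}, 109(3):911--955.

\bibitem[Li, 2026]{Li}
Li, H. (2026).
\newblock Contracting for Experimentation with Private Findings.
\newblock arXiv:2611.01037.

\bibitem[Li and Libgober, 2026]{LL}
Li, Y. and Libgober, J. (2026).
\newblock Incentivizing Forecasters to Learn: Summarized vs.\ Unrestricted Advice.
\newblock arXiv:2310.19147.

\bibitem[McClellan, 2022]{McC}
McClellan, A. (2022).
\newblock Experimentation and Approval Mechanisms.
\newblock {\em Econometrica}, 90(5):2215--2247.

\bibitem[Morris and Strack, 2019]{MS}
Morris, S. and Strack, P. (2019).
\newblock The Wald Problem and the Relation of Sequential Sampling and Ex-Ante Information Costs.
\newblock Working paper.

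\bibitem[Poggi and Strulovici, 2020]{PS}
Poggi, F. and Strulovici, B. (2020).
\newblock Liability Design with Information Acquisition.
\newblock arXiv preprint.

\bibitem[Rochet, 1987]{Rochet}
Rochet, J.-C. (1987).
\newblock A Necessary and Sufficient Condition for Rationalizability in a Quasi-Linear Context.
\newblock {\em Journal of Mathematical Economics}, 16(2):191--200.

\bibitem[Sharma et~al., 2025]{STV}
Sharma, S., Tsakas, E., and Voorneveld, M. (2025).
\newblock Procuring Unverifiable Information.
\newblock {\em Mathematics of Operations Research}.

\bibitem[Topkis, 1978]{Topkis}
Topkis, D.~M. (1978).
\newblock Minimizing a Submodular Function on a Lattice.
\newblock {\em Operations Research}, 26(2):305--321.

\bibitem[Wald, 1945]{Wald}
Wald, A. (1945).
\newblock Sequential Tests of Statistical Hypotheses.
\newblock {\em The Annals of Mathematical Statistics}, 16(2):117--186.

\bibitem[Whitmeyer and Zhang, 2023]{WZ}
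Whitmeyer, M. and Zhang, K. (2023).
\newblock Buying Opinions.
\newblock arXiv:2202.05249.

\end{thebibliography}

\end{document}
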